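\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of Markov Chain Convergence\\ in Kernel-Induced Geometry}
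\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kachaiev, Brogat-Motte, Villa and Rosasco recently proved a high-probability
bound on the maximum mean discrepancy (MMD) between the empirical occupation
measure of a Markov chain and its invariant measure, assuming a spectral gap and
uniform relaxation in MMD. We give a short proof of their theorem that invokes
no outside concentration result. Their argument rests on a Bernstein inequality
for Markov chains that comes from spectral perturbation theory. We use instead
that one explicit reweighting of the Markov operator is non-expansive on
\(L^2\), which follows from the triangle inequality, Cauchy--Schwarz and
\(1+x\le e^x\). The hypotheses are unchanged, the constant in the linear
correction drops from \(12\) to \(5\), and the non-stationary and no-gap
versions follow from the same estimate.
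\end{abstract}

\section{Introduction}

Consider a Markov chain \((X_t)_{t\ge0}\) with state space \(\cX\), transition
kernel \(P\) and invariant measure \(\pi\). Its first \(T\) states define the
\emph{empirical occupation measure}
\[
\wh\mu_T:=\frac1T\sum_{t=0}^{T-1}\delta_{X_t}.
\]
Given a feature map \(\phi\) from \(\cX\) to a Hilbert space \(\cH\), the
distance from \(\wh\mu_T\) to \(\pi\) can be measured by the \emph{maximum mean
discrepancy}
\begin{equation}
\label{eq:mmd}
\MMD_\phi(\mu,\nu):=\Big\|\int\phi\,d\mu-\int\phi\,d\nu\Big\|_\cH .
\end{equation}
Bounding \(\MMD_\phi(\wh\mu_T,\pi)\) is thus a concentration problem for a sum
of dependent random vectors.

\medskip
With bounded features and independent samples, the discrepancy has order
\(T^{-1/2}\) \citep{gretton2012}. Weakly dependent and mixing sequences are
treated by \citet{cherief2022} and \citet{wolfer2025}, and uniformly ergodic
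chains by \citet{kvr2026}. The result we revisit is the main theorem of
\citet[Theorem~3.3]{kbvr2026}. It concerns a stationary chain with absolute
\(L^2(\pi)\) spectral gap \(1-\rho>0\) such that
\(\MMD_\phi(P^n(x,\cdot),\pi)\le C\theta^n\) for all \(x\) and \(n\). It states
that, with probability at least \(1-\delta\),
\begin{equation}
\label{eq:source}
\MMD_\phi(\wh\mu_T,\pi)
\le 2\norm{\phi}_\pi\sqrt{\frac{\trel\log(4/\delta)}{T}}
+\frac{12\,\tau_\theta\sqrt{\trel}\,\log(4/\delta)}{T},
\end{equation}
where \(\trel=1/(1-\rho)\) and \(\tau_\theta=C/(1-\theta)\).

\medskip
Their proof, the only one we know, turns the sum into a martingale and then
applies two outside theorems. The Bernstein inequality of \citet{jiang2018}
controls the predictable quadratic variation, and the inequality of
\citet{pinelis1994} controls a truncated copy of the martingale. Most of the
work lies in the first of these. It is proved by dominating \(P\) by a
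Le\'on--Perron operator, discretizing the observable, passing to a finite chain,
and bounding a perturbation series for its top eigenvalue, following
\citet{lezaud1998}.

\paragraph{Contributions.}
We keep the martingale and show that this machinery is unnecessary. The
quadratic variation is a sum \(\sum_tV(X_t)\) with \(V\) \emph{nonnegative}, and
only its \emph{square root} enters the final bound. For such \(V\), the triangle
inequality gives
\begin{equation}
\label{eq:triangle}
\sqrt{\pi(Vf^2)}\le\sqrt{\pi(V)}\,\norm{f}_\pi+\sqrt{\norm{V}_\infty\Var_\pi(f)},
\qquad f\in L^2(\pi).
\end{equation}
The variance on the right is paid for by the spectral gap. As a result, the
operator \(h\mapsto P(e^wh)\) is non-expansive on \(L^2(\pi)\) for an explicit
affine function \(w\) of \(V\). Markov's inequality then gives, with probability
at least \(1-e^{-\ell}\),
\begin{equation}
\label{eq:root}
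\Big(\sum_{t=0}^{T-1}V(X_t)\Big)^{1/2}
\le\sqrt{T\pi(V)}+\sqrt{2\trel\norm{V}_\infty\,\ell}.
\end{equation}
The two terms of~\eqref{eq:root} produce the two terms of~\eqref{eq:source}. We
also prove the martingale inequality we need, from the convexity of
\(s\mapsto\cosh\sqrt s\). The complete argument takes under two pages and
yields~\eqref{eq:source} with \(5\) in place of \(12\) and \(\log(3/\delta)\) in
place of \(\log(4/\delta)\).

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation and records two consequences of the
spectral gap. Section~\ref{sec:main} states the bounds, outlines the argument
and compares it with earlier work. Appendix~\ref{app:proofs} gives the proofs in
full.

\section{Background and preliminaries}
\label{sec:background}

\paragraph{Tools and notation.}
Throughout, \(\cX\) is a measurable space, \(P\) is a Markov kernel on \(\cX\)
with an invariant probability measure \(\pi\), and \(\cH\) is a real separable
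Hilbert space. The symbols \(\bbP_\nu\) and \(\bbE_\nu\) refer to the chain with
\(X_0\sim\nu\). For a real- or \(\cH\)-valued measurable function \(f\), we
write \(\pi f=\pi(f):=\int f\,d\pi\) and \(Pf(x):=\int f(x')\,P(x,dx')\), and
\[
\norm{f}_\infty:=\sup_{x}\norm{f(x)},\qquad
\norm{f}_\pi^2:=\int\norm{f(x)}^2\,\pi(dx),\qquad
\Var_\pi(f):=\norm{f-\pi f}_\pi^2=\norm{f}_\pi^2-\norm{\pi f}^2 .
\]

\paragraph{Martingales.}
For a filtration \((\cF_t)_{t\ge0}\), we abbreviate
\(\bbE[\,\cdot\mid\cF_t]\) to \(\bbE_t\). An \(\cH\)-valued martingale
\(M_t=d_1+\dots+d_t\), with \(M_0=0\), has \emph{predictable quadratic
variation} \(\la M\ra_t:=\sum_{s=1}^t\bbE_{s-1}\norm{d_s}_\cH^2\).

\paragraph{Spectral gap.}
Let \(\rho\) be the operator norm of \(P\) on
\(\{f\in L^2(\pi):\pi f=0\}\). The chain has an \emph{absolute spectral gap}
when \(\rho<1\), and we then set \(\trel:=1/(1-\rho)\ge1\). Reversibility is not
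assumed. The decomposition \(Pf=\pi f+P(f-\pi f)\) is orthogonal and
\(\rho^2\le\rho\), so
\begin{equation}
\label{eq:gap}
\norm{Pf}_\pi^2\le(\pi f)^2+\rho\Var_\pi(f)
=\norm{f}_\pi^2-\frac{\Var_\pi(f)}{\trel},
\qquad f\in L^2(\pi).
\end{equation}
If \(u:\cX\to\cH\) is bounded and measurable with \(\pi u=0\), applying the
definition of \(\rho\) to each coordinate of \(u\) in an orthonormal basis and
summing the squares gives
\begin{equation}
\label{eq:gap-vector}
\norm{Pu}_\pi\le\rho\norm{u}_\pi .
\end{equation}

\section{Convergence of occupation measure}
\label{sec:main}

\subsection{Uniform relaxation in MMD}

Fix a measurable feature map \(\phi:\cX\to\cH\). We work under the hypothesis of
\citet[Assumption~3.2]{kbvr2026}.

\begin{assumption}[Uniform geometric MMD relaxation]
\label{ass:relax}
For some \(C\in[0,\infty)\) and \(\theta\in[0,1)\),
\[
\MMD_\phi(P^n(x,\cdot),\pi)\le C\theta^n
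\qquad\text{for all }x\in\cX\text{ and }n\ge0 .
\]
We set \(\tau_\theta:=C/(1-\theta)\).
\end{assumption}

The case \(n=0\) forces \(\phi\) to be bounded, so the integrals
in~\eqref{eq:mmd} exist for all probability measures. In terms of
\(g:=\phi-\pi\phi\), the assumption reads \(\norm{P^ng}_\infty\le C\theta^n\).

\subsection{Main results on convergence rate}

\begin{theorem}[Stationary chain]
\label{thm:main}
Suppose that \(X_0\sim\pi\), that \(\rho<1\), and that
Assumption~\ref{ass:relax} holds. Fix \(T\ge1\) and \(\delta\in(0,1)\). With
probability at least \(1-\delta\),
\[
\MMD_\phi(\wh\mu_T,\pi)
\le 2\norm{\phi-\pi\phi}_\pi\sqrt{\frac{\trel\log(3/\delta)}{T}}
+\frac{5\,\tau_\theta\sqrt{\trel}\,\log(3/\delta)}{T}.
\]
\end{theorem}

\begin{remark}[Relation to the original statement]
Since \(\norm{\phi-\pi\phi}_\pi\le\norm{\phi}_\pi\), the theorem
implies~\eqref{eq:source} for every \(T\) and \(\delta\), under the same
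hypotheses. It also implies the centered variant of~\eqref{eq:source} noted by
\citet{kbvr2026}.
\end{remark}

\begin{proof}[Sketch of the proof]
The function \(u:=\sum_{n\ge0}P^ng\) is bounded by \(\tau_\theta\), and
\(\sum_{t<T}g(X_t)\) lies within \(2\tau_\theta\) of the martingale \(M_T\) with
increments \(u(X_t)-Pu(X_{t-1})\). Here \(\la M\ra_T=\sum_{t<T}V(X_t)\), where
\(0\le V\le\tau_\theta^2\) and \(\pi(V)\le2\trel\norm{g}_\pi^2\). Let \(r\) be
the right-hand side of~\eqref{eq:root} with \(\ell=\log(3/\delta)\). Outside an
event of probability \(\delta/3\) we have \(\la M\ra_T\le r^2\). Outside a
further event of probability \(2\delta/3\), this forces
\(\norm{M_T}_\cH\le r\sqrt{2\ell}+\tau_\theta\ell\). See
Appendices~\ref{app:aux} and~\ref{app:stationary} for the complete argument.
\end{proof}

\paragraph{Discussion.}
A Bernstein inequality describes the fluctuations of a centered observable, so
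its proof has to follow the tilted Markov operator to second order in the tilt.
Because \(V\ge0\), the first-order bound \(1-2w\le e^{-2w}\) is enough here. It
is valid for all real \(w\), so no smallness condition or remainder term
appears. Several smaller steps of the original proof also disappear. We do not
center \(V\) or estimate its variance. We do not invert a tail bound and
complete a square, since~\eqref{eq:root} already has the required form. Nor do
we truncate the martingale.

\paragraph{Comparison with related results.}
The martingale decomposition goes back to \citet{gordin1969}. It was used for
concentration by \citet{glynn2002}, and in Hilbert spaces by \citet{kvr2026}.
The plan of controlling \(\la M\ra_T\) through the spectral gap, and the bound
on \(\pi(V)\), are taken from \citet{kbvr2026}; see \citet{wu2025} and
\citet{peng2025} for related arguments. Our martingale inequality,
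Lemma~\ref{lem:martingale}, is not new. It is a Hilbert-space form of the
inequality of \citet{freedman1975}, and both the \(\cosh\) supermartingale and
the one-step bound behind it are due to \citet{pinelis1994}. We only derive that
bound by a standard convexity argument instead of by differentiation.

\medskip
The simplification lies in the proof of~\eqref{eq:root}, given in
Lemma~\ref{lem:root}. Bounding an exponential moment by the norm of a tilted
operator is classical \citep{gillman1998,lezaud1998}. The closest argument we
know is that of \citet[Section~2.1]{gao2014}, for reversible processes in
continuous time. Building on \citet{wu2000}, they avoid perturbation theory by
comparing \(\pi(Vf^2)\) with the Dirichlet form after splitting \(f\) into its
mean and its fluctuation. Lemma~\ref{lem:root} adapts this idea to nonnegative
observables of non-reversible chains in discrete time. For walks on finite
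graphs, upper tails for nonnegative observables were also obtained by
\citet{rao2017}, through an expansion into monomials.

\medskip
One might instead insert a more recent scalar inequality into the original
proof. The short arguments of \citet{kachaiev2026} and \citet{huang2024} have
variance proxies of order \(\norm{f}_\infty^2\) and
\(\norm{f}_\infty\norm{f}_\pi\), respectively. Applied to \(V\), they leave a
term of order \(T^{-3/4}\) that~\eqref{eq:source} does not absorb when
\(\norm{\phi}_\pi\) is small. The inequality of \citet{zhu2026} has the right
form, but it has larger constants, and its proof requires perturbed resolvents
and a continuation argument for their positivity.

\paragraph{Non-stationary extension.}
Stationarity is used only in~\eqref{eq:root}. Changing the initial law in that
one estimate recovers \citet[Theorem~3.6]{kbvr2026}, again with smaller
constants.

\begin{theorem}[Non-stationary chain]
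\label{thm:nonstationary}
Suppose that \(\rho<1\) and that Assumption~\ref{ass:relax} holds. Let
\(X_0\sim\nu\), where \(\nu\ll\pi\) has a density in \(L^p(\pi)\) for some
\(p\in(1,\infty]\), and let \(q\in[1,\infty)\) be the conjugate exponent. Fix
\(t_0\ge0\), \(T\ge1\) and \(\delta\in(0,1)\), and put
\[
\wh\mu_{T,t_0}:=\frac1T\sum_{t=t_0}^{t_0+T-1}\delta_{X_t},
\qquad
D:=\Big\|\frac{d(\nu P^{t_0})}{d\pi}\Big\|_{L^p(\pi)} .
\]
With probability at least \(1-\delta\),
\[
\MMD_\phi(\wh\mu_{T,t_0},\pi)
\le 2\norm{\phi-\pi\phi}_\pi\sqrt{\frac{\trel\log(3/\delta)}{T}}
+\frac{5\,\tau_\theta\sqrt{\trel\,q\log(3/\delta)\log(3D/\delta)}}{T}.
\]
\end{theorem}

\begin{proof}[Sketch of the proof]
By H\"older's inequality, \eqref{eq:root} now fails with probability at most
\(De^{-\ell/q}\), and we enlarge \(\ell\) accordingly. See
Appendix~\ref{app:nonstationary}.
\end{proof}

\paragraph{No-gap extension.}
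Replacing~\eqref{eq:root} by the deterministic bound
\(\la M\ra_T\le T\tau_\theta^2\) recovers \citet[Corollary~3.7]{kbvr2026}; see
Appendix~\ref{app:nogap}.

\begin{corollary}[No spectral gap]
\label{cor:nogap}
Suppose only that Assumption~\ref{ass:relax} holds, and let \(X_0\) have any
law. Fix \(T\ge1\) and \(\delta\in(0,1)\). With probability at least
\(1-\delta\),
\[
\MMD_\phi(\wh\mu_T,\pi)
\le\tau_\theta\left(\sqrt{\frac{2\log(2/\delta)}{T}}
+\frac{4\log(2/\delta)}{T}\right).
\]
\end{corollary}

\section{Conclusion}

We derived the occupation measure bounds of \citet{kbvr2026} from two one-step
estimates: an \(L^2(\pi)\) bound for a reweighted Markov operator, and a
convexity bound for \(\cosh\norm{\cdot}_\cH\). The spectral gap enters only
through~\eqref{eq:gap} and~\eqref{eq:gap-vector}. We did not revisit their
sufficient conditions for Assumption~\ref{ass:relax} or their application to
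kernel ridge regression. That application uses~\eqref{eq:source} only through
its statement, so Theorem~\ref{thm:main} can be substituted there directly.

\appendix
\section{Proofs}
\label{app:proofs}

We prove two lemmas and then deduce the three bounds from a common estimate.
Below, \(\norm{\cdot}\) without a subscript is the norm of \(\cH\).

\subsection{Auxiliary results}
\label{app:aux}

\begin{lemma}[Nonnegative observables]
\label{lem:root}
Suppose that \(\rho<1\). Let \(b,\ell>0\), let \(T\ge1\), and let
\(V:\cX\to[0,b^2]\) be measurable. Then
\[
\bbP_\pi\Big\{\sum_{t=0}^{T-1}V(X_t)>r^2\Big\}\le e^{-\ell},
\qquad\text{where}\quad
r:=\sqrt{T\pi(V)}+b\sqrt{2\trel\ell}.
\]
\end{lemma}

\begin{proof}
Write \(r=\alpha+\beta\), with \(\alpha:=\sqrt{T\pi(V)}\) and
\(\beta:=b\sqrt{2\trel\ell}>0\). Let \(f\in L^2(\pi)\). Apply the triangle
inequality to \(\sqrt V f=\sqrt V\,\pi f+\sqrt V\,(f-\pi f)\), use
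\(|\pi f|\le\norm{f}_\pi\), and then use the Cauchy--Schwarz inequality
\((\alpha x+\beta y)^2\le r(\alpha x^2+\beta y^2)\). This gives
\[
\pi(Vf^2)
\le\left(\alpha\,\frac{\norm{f}_\pi}{\sqrt T}
+\beta\sqrt{\frac{\Var_\pi(f)}{2\trel\ell}}\right)^{2}
\le\frac{r\alpha}{T}\norm{f}_\pi^2+\frac{r\beta}{2\trel\ell}\Var_\pi(f).
\]
In other words,
\[
2\pi(wf^2)\le\frac{\Var_\pi(f)}{\trel},
\qquad\text{where}\quad
w:=\frac{\ell}{r\beta}\Big(V-\frac{r\alpha}{T}\Big).
\]
By~\eqref{eq:gap} and \(1-2w\le e^{-2w}\),
\[
\norm{Pf}_\pi^2\le\pi\big((1-2w)f^2\big)\le\norm{e^{-w}f}_\pi^2 .
\]
Since \(w\) is bounded, we may take \(f=e^wh\) with \(h\in L^2(\pi)\). Hence the
operator \(Kh:=P(e^wh)\) satisfies \(\norm{Kh}_\pi\le\norm{h}_\pi\). By
stationarity and the Markov property,
\[
\bbE_\pi\exp\Big(\sum_{t=0}^{T-1}w(X_t)\Big)
=\bbE_\pi\exp\Big(\sum_{t=1}^{T}w(X_t)\Big)
=\pi(K^T\one)\le\norm{K^T\one}_\pi\le1 .
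\]
If \(\sum_{t<T}V(X_t)>r^2\), then
\(\sum_{t<T}w(X_t)>\ell(r^2-r\alpha)/(r\beta)=\ell\). By Markov's inequality,
this has probability at most \(e^{-\ell}\).
\end{proof}

\begin{lemma}[Hilbert-valued martingales, after Pinelis]
\label{lem:martingale}
Let \(b,r,L>0\), and let \(M_t=d_1+\dots+d_t\) be an \(\cH\)-valued martingale
with \(\norm{d_t}\le2b\) for all \(t\). Then, for every \(T\ge1\),
\[
\bbP\big\{\norm{M_T}>r\sqrt{2L}+bL,\ \ \la M\ra_T\le r^2\big\}\le2e^{-L}.
\]
\end{lemma}

\begin{proof}
For \(z,y\in\cH\), put \(a:=\norm{z}\) and \(c:=\norm{y}\), and write
\(\la z,y\ra=\omega ac\) with \(\omega\in[-1,1]\), taking \(\omega=0\) if
\(ac=0\). Then
\[
\norm{z+y}^2=\tfrac{1+\omega}{2}(a+c)^2+\tfrac{1-\omega}{2}(a-c)^2 .
\]
The function \(s\mapsto\cosh\sqrt s=\sum_{k\ge0}s^k/(2k)!\) is convex on
\([0,\infty)\). With the addition formula for \(\cosh(a\pm c)\), this gives
\begin{equation}
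\label{eq:cosh}
\cosh\norm{z+y}
\le\cosh a\cosh c+\omega\sinh a\sinh c
\le(e^c-c)\cosh a+\omega c\sinh a .
\end{equation}
The second inequality holds because its two sides differ by
\((\cosh a-\omega\sinh a)(\sinh c-c)\ge0\). The last term of~\eqref{eq:cosh} is
linear in \(y\): it equals \(\la z,y\ra\sinh(a)/a\), or \(0\) if \(z=0\).

Define \(\lambda\in(0,1/b)\) and \(\psi>0\) by
\[
\frac1\lambda:=b+\frac{r}{\sqrt{2L}},
\qquad
\psi:=\frac{\lambda^2}{2(1-\lambda b)}=\frac{\lambda}{r}\sqrt{\frac L2}.
\]
Apply~\eqref{eq:cosh} with \(z=\lambda M_{t-1}\) and \(y=\lambda d_t\). Since
\(c\le2\lambda b\) and \(k!\ge2^{k-1}\),
\[
e^c-c\le1+\frac{c^2}{2}\sum_{j\ge0}(\lambda b)^j=1+\psi\norm{d_t}^2 .
\]
The linear term has conditional mean zero, so
\[
\bbE_{t-1}\cosh\norm{\lambda M_t}
\le\big(1+\psi\,\bbE_{t-1}\norm{d_t}^2\big)\cosh\norm{\lambda M_{t-1}} .
\]
As \(1+x\le e^x\), the process \(e^{-\psi\la M\ra_t}\cosh\norm{\lambda M_t}\) is
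a supermartingale starting from \(1\). As \(e^x\le2\cosh x\), it follows that
\(\bbE\exp(\lambda\norm{M_T}-\psi\la M\ra_T)\le2\). On the event in the
statement,
\[
\lambda\norm{M_T}-\psi\la M\ra_T
>\lambda\Big(r\sqrt{2L}+bL-r\sqrt{L/2}\Big)
=\lambda L\Big(b+\frac{r}{\sqrt{2L}}\Big)=L ,
\]
and Markov's inequality finishes the proof.
\end{proof}

\subsection{Occupation measure convergence under stationarity}
\label{app:stationary}

If \(\tau_\theta=0\), then \(\phi\) is constant and all three bounds are
trivial. We assume from now on that \(\tau_\theta>0\).

\paragraph{Martingale decomposition.}
This step uses only Assumption~\ref{ass:relax}, and the initial law \(\nu\) is
arbitrary. With \(g=\phi-\pi\phi\), the series \(u:=\sum_{n\ge0}P^ng\) converges
uniformly, and
\[
\norm{u}_\infty\le\tau_\theta,\qquad \pi u=0,\qquad u-Pu=g .
\]
The variables \(d_t:=u(X_t)-Pu(X_{t-1})\) are martingale differences for
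\(\cF_t:=\sigma(X_0,\dots,X_t)\), with \(\norm{d_t}\le2\tau_\theta\). Moreover,
\(\bbE_{t-1}\norm{d_t}^2=V(X_{t-1})\), where
\[
V:=P\big(\norm{u}^2\big)-\norm{Pu}^2
\quad\text{takes values in }[0,\tau_\theta^2].
\]
With \(M_T:=d_1+\dots+d_T\), the identity \(g=u-Pu\) gives
\[
T\,\MMD_\phi(\wh\mu_T,\pi)
=\Big\|\sum_{t=0}^{T-1}g(X_t)\Big\|
=\norm{M_T+u(X_0)-u(X_T)}
\le\norm{M_T}+2\tau_\theta .
\]
Lemma~\ref{lem:martingale} with \(b=\tau_\theta\) therefore shows that, for all
\(r,L>0\),
\begin{equation}
\label{eq:common}
\bbP_\nu\big\{T\,\MMD_\phi(\wh\mu_T,\pi)>r\sqrt{2L}+\tau_\theta(L+2)\big\}
\le2e^{-L}+\bbP_\nu\Big\{\sum_{t=0}^{T-1}V(X_t)>r^2\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:gap-vector} and the triangle inequality,
\((1-\rho)\norm{u}_\pi\le\norm{u}_\pi-\norm{Pu}_\pi\le\norm{g}_\pi\). Since
\(\pi\) is invariant, it follows that
\[
\pi(V)=\norm{u}_\pi^2-\norm{Pu}_\pi^2
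\le2\norm{u}_\pi\big(\norm{u}_\pi-\norm{Pu}_\pi\big)
\le2\trel\norm{g}_\pi^2 .
\]
Set \(L:=\log(3/\delta)>1\). For \(\ell\ge L\), let \(r\) be as in
Lemma~\ref{lem:root} with \(b=\tau_\theta\). Since
\(L+2\le3L\le3\sqrt{\trel L\ell}\),
\begin{equation}
\label{eq:threshold}
\begin{aligned}
r\sqrt{2L}+\tau_\theta(L+2)
&=\sqrt{2T\pi(V)L}+2\tau_\theta\sqrt{\trel L\ell}+\tau_\theta(L+2)\\
&\le2\norm{g}_\pi\sqrt{\trel TL}+5\tau_\theta\sqrt{\trel L\ell}.
\end{aligned}
\end{equation}
Now take \(\nu=\pi\) and \(\ell=L\). By Lemma~\ref{lem:root}, the right-hand
side of~\eqref{eq:common} is at most \(3e^{-L}=\delta\).
Dividing~\eqref{eq:threshold} by \(T\) gives the stated bound.
\end{proof}

\subsection{Extension to non-stationary initial distributions}
\label{app:nonstationary}

\begin{proof}[Proof of Theorem~\ref{thm:nonstationary}]
Since \(P\) is non-expansive on \(L^q(\pi)\), the law \(\nu P^{t_0}\) also has a
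density in \(L^p(\pi)\). This density has integral one, so \(D\ge1\). Replacing
\(\nu\) by \(\nu P^{t_0}\), we may assume that \(t_0=0\). Take
\(L:=\log(3/\delta)\) and \(\ell:=q\log(3D/\delta)\ge L\), let \(r\) be as
in~\eqref{eq:threshold}, and put \(E:=\{\sum_{t<T}V(X_t)>r^2\}\). By H\"older's
inequality and Lemma~\ref{lem:root},
\[
\bbP_\nu(E)=\bbE_\pi\Big[\frac{d\nu}{d\pi}(X_0)\,\one_E\Big]
\le D\,\bbP_\pi(E)^{1/q}\le De^{-\ell/q}=\frac\delta3 .
\]
The right-hand side of~\eqref{eq:common} is again at most \(\delta\),
and~\eqref{eq:threshold} gives the claim.
\end{proof}

\subsection{Occupation measure convergence without a spectral gap}
\label{app:nogap}

\begin{proof}[Proof of Corollary~\ref{cor:nogap}]
In~\eqref{eq:common}, take \(r:=\tau_\theta\sqrt T\) and \(L:=\log(2/\delta)\).
The last probability vanishes because \(V\le\tau_\theta^2\), so the right-hand
side equals \(\delta\). Finally, \(L+2\le4L\) because \(L>\log2>2/3\).
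\end{proof}

\end{document}
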